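\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Exact and shortest loops for holonomic quantum computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The shortest loop producing a prescribed holonomic gate is determined for a code of any dimension $n$ with any number $m$ of auxiliary levels. If the gate has eigenphases $0\le\theta_1\le\dots\le\theta_n<2\pi$, the squared minimal length is the sum of $\theta_i(2\pi-\theta_j)$ over all $i\le j$ with $i\equiv j \pmod m$, and a loop attaining it is given in closed form. This solves the isoholonomic problem on complex, real and quaternionic Grassmann manifolds in every codimension, decides when the isoholonomic inequality is tight, and gives optimal controls for the ${\bf CP}^n$ model. For squeezed coherent states, every two-qubit gate is constructed exactly from two interaction loops, whose length has the optimal order in the squeezing strength.
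\end{abstract}

\section{Introduction}

A degenerate quantum system that is carried around a loop in parameter space returns transformed by a unitary matrix, the holonomy of the loop \cite{wz}. Holonomic quantum computation (HQC) uses these matrices as logic gates \cite{zr}. Its basic control problem is an inverse one: find a loop with a given holonomy. Since the parameters can only be moved at a limited speed, one wants the shortest such loop. This is the \emph{isoholonomic problem} of Montgomery \cite{mont}.

Lucarelli \cite{luc} studied the inverse problem by regarding HQC as a control system on a principal bundle. He reviewed the ${\bf CP}^n$ model, which has $n$ degenerate levels and one auxiliary level. For squeezed coherent states he gave a synthesis of any two-qubit gate from three interaction loops, valid to third order in a local expansion. He did not address the optimality of these loops. Here we construct loops that are exact, and we prove matching lower bounds on their length.

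The best previous results on shortest loops are as follows. Let the code have dimension $n$, let there be $m$ auxiliary levels, and let the gate $\Gamma$ have eigenphases $\theta_j\in[0,2\pi)$. The extremal curves were described in \cite{mont}. Tanimura, Nakahara and Hayashi \cite{tnh} found a closed extremal for every gate when $m\ge n$, by giving each eigenvector an auxiliary level of its own. S\"onnerborn \cite{son1}, building on \cite{hs}, proved that every loop with holonomy $\Gamma$ has length $\ell$ satisfying the \emph{isoholonomic inequality}
\begin{equation}\label{old}
\ell^2\ \ge\ F_\infty(\Gamma)\equiv\sum_{j=1}^n\theta_j(2\pi-\theta_j)\,.
\end{equation}
He showed that it is tight when $m\ge\operatorname{rank}(\Gamma-\one)$ (see also \cite{son2}), and stated its tightness for smaller $m$ as an open question. That range contains almost every gate of the ${\bf CP}^n$ model with $n\ge2$. Albertini, D'Alessandro and Sheller \cite{ads} solved the case $n=2$, $m=1$ by integer quadratic optimization. For a single auxiliary level there are also numerical constructions \cite{nns} and constructions from several elementary loops \cite{zr,dpod}. Sub-Riemannian distances on Lie groups are also the subject of the recent preprint \cite{bhy}, whose text we have not been able to compare with ours.

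Our main result, Theorem \ref{main}, gives the minimal length and an explicit minimizer for all $n$, $m$ and $\Gamma$. One sorts the eigenvectors of the gate by phase and deals them out in turn to the $m$ auxiliary levels. Eigenvectors that share a level are driven simultaneously, in successive frequency bands. The optimal controls of Brockett's nilpotent model \cite{brockett}, which use successive harmonics, are a precursor of this pattern. The new step is the lower bound. Eigenvalue interlacing splits the spectral data of any closed extremal into $m$ problems with one auxiliary level each, even if the loop itself does not split.

We also treat squeezed coherent states, where only a four-parameter family of subspaces is accessible. Theorem \ref{squeeze} replaces the three approximate loops of \cite{luc} by two exact ones and shows that two are needed. It also shows that the least total length grows as $\epsilon^{-2}$ when the squeezing is limited to $\epsilon$. We do not return to the conditional phase scheme of \cite{luc}, for which three gates are known to suffice \cite{vd}.

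Section 2 sets up the problem and states the main theorem. Section 3 constructs the loops and proves that they are shortest. Section 4 contains the applications.

\section{Holonomic Quantum Computation}

\subsection{Preliminaries}

Fix $n,m\ge1$ and write $\|X\|^2=\tr X^\dag X$. The Stiefel manifold $St$ consists of the complex $(n+m)\times n$ matrices $V$ with $V^\dag V=\one$. The map $V\mapsto P=VV^\dag$ makes it a principal $U(n)$-bundle over the Grassmann manifold $Gr$ of rank $n$ projectors. We take
\begin{equation}
V_0=\begin{pmatrix}\one\\0\end{pmatrix},\qquad P_0=V_0V_0^\dag\,,
\end{equation}
and call the range of $P_0$ the \emph{code} and its kernel the \emph{auxiliary space}.

A \emph{loop} is an absolutely continuous curve $P:[0,1]\to Gr$ with $P(0)=P(1)=P_0$. It has a unique lift $V(t)$ that starts at $V_0$ and is \emph{horizontal} for the Wilczek--Zee connection, meaning $V^\dag\dot V=0$. Its holonomy $\Gamma\in U(n)$ and length $\ell$ are defined by
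\begin{equation}\label{length}
V(1)=V_0\Gamma\,,\qquad \ell=\int_0^1\|\dot V\|\,dt=\int_0^1\sqrt{\tfrac12\tr\dot P^2}\;dt\,.
\end{equation}
This is the length that appears in (\ref{old}). For $m=1$ it is the Fubini--Study length on ${\bf CP}^n$.

\subsection{Loops with a Constant Generator}

To a Hermitian matrix $H$ we associate a curve of frames,
\begin{equation}\label{curve}
H=\begin{pmatrix}\Lambda&W^\dag\\W&B\end{pmatrix},\qquad V(t)=e^{-itH}V_0\,e^{it\Lambda}\,.
\end{equation}
Since $\dot V=-ie^{-itH}(\one-P_0)HV_0e^{it\Lambda}$, the curve is horizontal and has constant speed $\|W\|$. It projects to a loop exactly when $e^{-iH}$ commutes with $P_0$, and then
\begin{equation}\label{hol}
\Gamma=V_0^\dag e^{-iH}V_0\,e^{i\Lambda}\,,\qquad \ell=\|W\|\,.
\end{equation}
The curves with $B=0$ are the extremals of \cite{mont,tnh}.

\subsection{The Shortest Loop}

Order the eigenphases of $\Gamma\in U(n)$, with multiplicity, as $0\le\theta_1\le\dots\le\theta_n<2\pi$, and set
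\begin{equation}\label{F}
F_m(\Gamma)=\sum_{\substack{1\le i\le j\le n\\ i\equiv j\ (\mathrm{mod}\ m)}}\theta_i\,(2\pi-\theta_j)\,.
\end{equation}

\begin{theorem}\label{main}
For all $n,m\ge1$ and $\Gamma\in U(n)$, the minimal length of a loop with holonomy $\Gamma$ is $\sqrt{F_m(\Gamma)}$. It is attained by the curve (\ref{curve}) with the generator given in (\ref{data}) and (\ref{gen}) below.
\end{theorem}

The terms with $i=j$ form the bound (\ref{old}). The remaining terms are the cost of sharing auxiliary levels.

\section{Constructive Controllability}

We prove Theorem \ref{main} in this section. After two elementary lemmas we construct the loop. We then prove the lower bound, first for extremals and then for all loops.

\subsection{Counting Eigenphases}

For a finite multiset $S$ with elements $0\le s_1\le\dots\le s_k<2\pi$, put
\begin{equation}
q(S)=\sum_{i\le j}s_i(2\pi-s_j)\,.
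\end{equation}
Let $\Delta$ be the triangle $0<x<y<2\pi$, and let $\nu_S(x,y)$ be the number of elements of $S$ in the interval $(x,y)$. The points of $\Delta$ with $x<s_i$ and $s_j<y$ have area $s_i(2\pi-s_j)$ when $i\le j$. Summing over these pairs gives
\begin{equation}\label{qint}
q(S)=\iint_\Delta\tfrac12\,\nu_S(\nu_S+1)\,dx\,dy\,.
\end{equation}
Write $\nu_\Gamma$ for the counting function of the eigenphases of $\Gamma$, and let $T_m(\nu)=\sum_{j=1}^{\nu}\lceil j/m\rceil$.

\begin{lemma}\label{count}
If the nonzero eigenphases of $\Gamma$ are distributed among $m$ multisets $S_1,\dots,S_m$, which may be empty or contain additional zeros, then
\begin{equation}\label{Fint}
\sum_{r=1}^m q(S_r)\ \ge\ \iint_\Delta T_m(\nu_\Gamma)\,dx\,dy\ =\ F_m(\Gamma)\,.
\end{equation}
Moreover $F_m$ is continuous on $U(n)$, and $F_m(\Gamma^{-1})=F_m(\Gamma)$.
\end{lemma}

\begin{proof}
Consider nonnegative integers $\nu_1,\dots,\nu_m$ with sum $\nu$. If two of them differ by at least 2, moving one unit from the larger to the smaller lowers $\sum_r\frac12\nu_r(\nu_r+1)$. This sum is therefore least when they all differ by at most 1, and it then equals $T_m(\nu)$. With (\ref{qint}) this gives the inequality.

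Now take $S_r=\{\theta_j: j\equiv r \bmod m\}$, so that $\sum_r q(S_r)=F_m(\Gamma)$. The phases in any interval have consecutive indices. Hence the numbers $\nu_{S_r}(x,y)$ differ by at most 1 at every point of $\Delta$, which gives the equality.

The integer $\nu_\Gamma(x,y)$ is locally constant in $\Gamma$ unless $e^{ix}$ or $e^{iy}$ is an eigenvalue, so continuity follows by dominated convergence. The substitution $(x,y)\mapsto(2\pi-y,2\pi-x)$ gives the last claim.
\end{proof}

\subsection{Interlacing Sequences}

The identity in the next lemma is familiar from Kerov's theory of interlacing sequences \cite{kerov}.

\begin{lemma}\label{chain}
Let $k\ge0$ and $\mu_0\le\lambda_1\le\mu_1\le\dots\le\lambda_k\le\mu_k$, with every $\mu_j\in2\pi\mathbb Z$. Put $b=\sum\mu_j-\sum\lambda_j$, and let $S$ consist of the $\lambda_j$ reduced modulo $2\pi$ to $[0,2\pi)$. Then
\begin{equation}\label{area}
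\frac12\Big(\sum\mu_j^2-\sum\lambda_j^2-b^2\Big)=\sum_{1\le i\le j\le k}(\lambda_i-\mu_{i-1})(\mu_j-\lambda_j)\ \ge\ q(S)\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $x_j=\lambda_j-\mu_{j-1}\ge0$ and $y_j=\mu_j-\lambda_j\ge0$. Both sides of the identity are unchanged by a common translation of the $\mu_j$ and $\lambda_j$, so take $\mu_0=0$. Then $b=\sum y_j$ and $\lambda_j=\sum_{i\le j}x_i+\sum_{i<j}y_i$. Hence
\[
\sum_{j=1}^k(\mu_j^2-\lambda_j^2)=\sum_{j=1}^k y_j(2\lambda_j+y_j)=2\sum_{i\le j}x_iy_j+b^2\,.
\]
Let $s_j\in[0,2\pi)$ be the residue of $\lambda_j$; these need not be in increasing order. Since $x_i\equiv s_i$ and $y_j\equiv-s_j$ modulo $2\pi$, we have $x_i\ge s_i$, and $y_j\ge2\pi-s_j$ if $s_j\ne0$. It follows that
\[
x_iy_j\ \ge\ \min(s_i,s_j)\,\big(2\pi-\max(s_i,s_j)\big)\,,
\]
and this also holds if $s_j=0$, when the right side vanishes. Sum over $i\le j$.
\end{proof}

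\subsection{Control Algorithm}\label{algo}

Discard the zero eigenphases of $\Gamma$ and renumber the others from 1, which does not change (\ref{F}). Choose orthonormal eigenvectors for them and an orthonormal basis $f_1,\dots,f_m$ of the auxiliary space. Assign the $j$-th eigenvector to $f_r$, where $r\equiv j \pmod m$.

Fix $r$. Let $S_r=\{s_1\le\dots\le s_k\}\subset(0,2\pi)$ be the phases assigned to $f_r$, with eigenvectors $v_1,\dots,v_k$. Define
\begin{equation}\label{data}
\lambda_j=2\pi(j-1)+s_j\,,\qquad b=\sum_{j=1}^k(2\pi-s_j)\,,\qquad
w_j=\left(-\frac{\prod_{l=0}^k(\lambda_j-2\pi l)}{\prod_{i\ne j}(\lambda_j-\lambda_i)}\right)^{1/2}.
\end{equation}
The $\lambda_j$ strictly interlace the numbers $\mu_l=2\pi l$, even when some phases coincide. The numerator in (\ref{data}) has $k-j+1$ negative factors and the denominator has $k-j$, so $w_j$ is real and positive. The generator is
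\begin{equation}\label{gen}
H=\sum_{r=1}^mH_r\,,\qquad
H_r=b\,\kb{f_r}{f_r}+\sum_{j=1}^k\Big(\lambda_j\kb{v_j}{v_j}+iw_j\kb{f_r}{v_j}-iw_j\kb{v_j}{f_r}\Big).
\end{equation}

The couplings $w_j$ are the classical solution of an inverse eigenvalue problem \cite[Sec.~4.3]{hj}. Indeed, on the span of $v_1,\dots,v_k,f_r$,
\begin{equation}
\det(z-H_r)=\prod_j(z-\lambda_j)\,\Big(z-b-\sum_j\frac{w_j^2}{z-\lambda_j}\Big)=\prod_{l=0}^k(z-2\pi l)\,.
\end{equation}
The second equality holds because both sides are monic of degree $k+1$, have the same coefficient of $z^k$, and agree at the $k$ points $\lambda_j$. The blocks $H_r$ act on orthogonal subspaces, so $e^{-iH}=\one$. By (\ref{hol}) the holonomy is $e^{i\Lambda}=\Gamma$.

Finally, $\sum\mu_l^2=\tr H_r^2=\sum\lambda_j^2+b^2+2\sum w_j^2$. The identity in (\ref{area}) then gives $\sum w_j^2=q(S_r)$, and therefore
\begin{equation}
\ell^2=\|W\|^2=\sum_rq(S_r)=F_m(\Gamma)\,.
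\end{equation}

\subsection{Extremal Loops}

\begin{lemma}\label{extremal}
If the curve (\ref{curve}) with $B=0$ projects to a loop with holonomy $\Gamma$, then $\|W\|^2\ge F_m(\Gamma)$.
\end{lemma}

\begin{proof}
We first reduce to the case in which $e^{-iH}$ is a scalar; for $m=1$ such a reduction appears in \cite{ads}. The unitary $e^{-iH}$ commutes with $H$ and $P_0$, so each of its eigenspaces $E$ is invariant under both. Thus $E$ is the sum of a code subspace, of dimension $n_E$, and an auxiliary subspace, of dimension $m_E$. The matrices $\Lambda$, $W$ and $\Gamma$ decompose accordingly, with $\sum_Em_E=m$ and $\|W\|^2=\sum_E\|W_E\|^2$.

Fix $E$ and write its eigenvalue as $e^{-i\alpha}$. The matrix
\[
H'=H|_E-\alpha\one=\begin{pmatrix}\Lambda'&W_E^\dag\\W_E&-\alpha\one\end{pmatrix}
\]
has its spectrum in $2\pi\mathbb Z$, and by (\ref{hol}) the corresponding block of $\Gamma$ is $e^{i\Lambda'}$. If $m_E=0$, this block is the identity and contributes only zero phases.

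Suppose that $d=m_E\ge1$. Let $\mu_1\le\dots\le\mu_{n_E+d}$ and $\lambda_1\le\dots\le\lambda_{n_E}$ be the eigenvalues of $H'$ and $\Lambda'$. Cauchy's interlacing theorem \cite[Sec.~4.3]{hj} states that $\mu_j\le\lambda_j\le\mu_{j+d}$. Grouping the indices by their residue modulo $d$ therefore gives $d$ sequences
\[
\mu_r\le\lambda_r\le\mu_{r+d}\le\lambda_{r+d}\le\mu_{r+2d}\le\cdots\,,\qquad r=1,\dots,d\,.
\]
Each begins and ends with a $\mu$, and together they use every eigenvalue once. Let $b_r$ and $S_r$ be the quantities that Lemma \ref{chain} attaches to the $r$-th sequence. Then
\[
\sum_rb_r=\tr H'-\tr\Lambda'=-d\alpha\,,
\]
so $d\alpha^2\le\sum_rb_r^2$ by the Cauchy--Schwarz inequality. Consequently
\[
2\|W_E\|^2=\tr H'^2-\tr\Lambda'^2-d\alpha^2\ \ge\ \sum\mu_j^2-\sum\lambda_j^2-\sum_rb_r^2\ \ge\ 2\sum_{r=1}^{d}q(S_r)\,,
\]
where the last step is (\ref{area}). As $E$ varies we obtain $m$ multisets that share the nonzero eigenphases of $\Gamma$ among them. Lemma \ref{count} completes the proof.
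\end{proof}

\subsection{Arbitrary Loops}

Minimizers of a constrained problem can be abnormal, so it needs proof that extremals are the only competitors. We use the standard device of penalty metrics \cite{tour}.

Split a tangent vector at $V\in St$ as $\dot V=Z+Va$, where $Z=(\one-VV^\dag)\dot V$ and $a=V^\dag\dot V\in\mathfrak u(n)$. For $\kappa>0$ define a Riemannian metric on $St$ by
\begin{equation}
\langle\dot V,\dot V\rangle_\kappa=\|Z\|^2+\kappa\|a\|^2\,.
\end{equation}
Take any loop with holonomy $\Gamma$ and length $\ell$. Its horizontal lift joins $V_0$ to $V_0\Gamma$ and has length $\ell$ in each of these metrics. Since $St$ is compact, there is a minimizing geodesic $V(t)$, $0\le t\le1$, with the same endpoints. Its speed is constant, so
\begin{equation}\label{speed}
\|Z\|^2+\kappa\|a\|^2\le\ell^2\,.
\end{equation}

The metric is invariant under the left action of $U(n+m)$. By Noether's theorem, for each $\eta\in\mathfrak u(n+m)$ the quantity
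\[
\langle\dot V,\eta V\rangle_\kappa=\tfrac12\operatorname{Re}\tr(X^\dag\eta)\,,\qquad X=ZV^\dag-VZ^\dag+2\kappa\,VaV^\dag\,,
\]
is constant along the geodesic. Hence the skew-Hermitian matrix $X$ is constant. Put $\Omega=V^\dag XV=2\kappa a$ and $c=1-1/(2\kappa)$. From $XV=Z+V\Omega$ we get
\[
\dot V=XV-cV\Omega\,,\qquad
\dot\Omega=(-V^\dag X+c\,\Omega V^\dag)XV+V^\dag X(XV-cV\Omega)=0\,.
\]
So $\Omega$ and $a$ are constant, and
\begin{equation}
V(t)=e^{tX}V_0\,e^{-t\Omega}\,e^{ta}\,.
\end{equation}

Thus $V(t)e^{-ta}$ is the curve (\ref{curve}) with $H=iX$. The expression for $X$ at $t=0$ shows that $B=0$ and $\|W\|=\|Z(0)\|$. This curve ends at $V_0\Gamma e^{-a}$, so it projects to a loop with holonomy $\Gamma e^{-a}$. Lemma \ref{extremal} and (\ref{speed}) give
\[
F_m(\Gamma e^{-a})\le\ell^2\,,\qquad \|a\|\le\ell/\sqrt\kappa\,.
\]
Let $\kappa\to\infty$. Since $F_m$ is continuous, $F_m(\Gamma)\le\ell^2$. Together with Section \ref{algo}, this proves Theorem \ref{main}. \qed

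\section{Applications}

We first compare Theorem \ref{main} with the bound (\ref{old}). We then turn to the ${\bf CP}^n$ model, to systems with time reversal symmetry, and to squeezed coherent states.

\subsection{The Isoholonomic Inequality}

\begin{corollary}\label{tight}
Let $\Gamma\in U(n)$.
\begin{enumerate}
\item[(i)] The bound (\ref{old}) is tight if and only if $m\ge\operatorname{rank}(\Gamma-\one)$.
\item[(ii)] We have
\[
\frac{F_\infty(\Gamma)}2+\frac{F_\infty(\Gamma)^2}{4\pi^2m}\ \le\ F_m(\Gamma)\ \le\ \pi^2\,T_m(n)\,,
\]
with equality on the right exactly when $\Gamma=-\one$.
\item[(iii)] The minimum of $F_m(e^{i\phi}\Gamma)$ over global phases is attained when $e^{i\phi}\Gamma$ has the eigenvalue 1.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) A term of (\ref{F}) with $i<j$ is positive exactly when $\theta_i>0$. Such a term exists exactly when more than $m$ phases are nonzero.

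(ii) The proof of Lemma \ref{count} gives $T_m(\nu)\ge\nu/2+\nu^2/(2m)$. Since $\iint_\Delta\nu_\Gamma=F_\infty(\Gamma)$ and $\Delta$ has area $2\pi^2$, the left inequality follows from (\ref{Fint}) and Cauchy--Schwarz. For the right one, (\ref{F}) has $T_m(n)$ terms. Each is at most $\pi^2$, with equality exactly when $\theta_i=\theta_j=\pi$.

(iii) The function is continuous in $\phi$, and it is a concave quadratic on each interval in which no eigenvalue passes through 1.
\end{proof}

Part (i) answers the question of \cite{son1}, and part (iii) extends the corresponding rule for $F_\infty$ \cite{son3}. Part (ii) shows that the gap can be large. If $F_\infty(\Gamma)$ is of order $n$ and $m\le n$, the minimal length is of order $n/\sqrt m$, while (\ref{old}) gives only $\sqrt n$. For fixed $m$ the ratio is exponential in the number of qubits.

\subsection{The ${\bf CP}^n$ Model}

Here $m=1$, and the Hamiltonian is a multiple of $\one-P(t)$. Theorem \ref{main} gives every gate in $U(n)$ by one explicit loop, of minimal length
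\begin{equation}
\ell=\Big(\sum_{i\le j}\theta_i(2\pi-\theta_j)\Big)^{1/2}\ \le\ \pi\sqrt{n(n+1)/2}\,.
\end{equation}

As an example, the two-qubit Fourier transform $(i^{jk}/2)_{j,k=0}^3$ has eigenphases $0,0,\pi/2,\pi$. The data (\ref{data}) are
\[
\lambda_1=\frac\pi2\,,\quad\lambda_2=3\pi\,,\quad b=\frac{5\pi}2\,,\quad w_1^2=\frac{21\pi^2}{20}\,,\quad w_2^2=\frac{6\pi^2}5\,.
\]
The shortest loop in ${\bf CP}^4$ therefore has length $3\pi/2$. The bound (\ref{old}) is $\sqrt7\,\pi/2$, and generating the two phases one after the other costs $(2+\sqrt3)\pi/2$.

The theorem also solves a non-adiabatic control problem. Consider $i\dot U=H_c(t)U$ with $U(0)=\one$. Assume that the diagonal blocks of $H_c$ vanish, so that it only couples code levels to auxiliary levels, and that $\|H_cV_0\|\le u_{\max}$. For $m=1$ this is the system of \cite{ads}.

\begin{corollary}
The least time $T$ in which one can achieve $U(T)V_0=V_0\Gamma$ is $\sqrt{F_m(\Gamma)}/u_{\max}$.
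\end{corollary}

\begin{proof}
The curve $U(t)^\dag V_0$ is horizontal, has speed at most $u_{\max}$, and ends at $V_0\Gamma^{-1}$. Hence $(u_{\max}T)^2\ge F_m(\Gamma^{-1})=F_m(\Gamma)$. Conversely, let $H_d$ be the block diagonal part of (\ref{gen}). Then $U(t)=e^{itH_d}e^{-itH}$ satisfies $U(1)V_0=V_0\Gamma$. It is generated by $H_c=e^{itH_d}(H-H_d)e^{-itH_d}$, for which $\|H_cV_0\|^2=F_m(\Gamma)$. Now rescale time.
\end{proof}

Before rescaling, the optimal pulses are $\langle f_r|H_c(t)\ket{v_j}=iw_je^{i(b-\lambda_j)t}$. There is one tone of constant amplitude for each nonzero eigenphase.

\subsection{Time Reversal Symmetry}

Let $J$ be an antiunitary operator with $J^2=\pm\one$ that commutes with $P_0$. The projectors commuting with $J$ form a real Grassmann manifold if $J^2=\one$ and a quaternionic one if $J^2=-\one$. The gates commuting with $J$ form the group $O(n)$ or $Sp(n/2)$. We continue to use complex dimensions and the length (\ref{length}).

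\begin{corollary}
If $\Gamma$ commutes with $J$, the minimal length $\sqrt{F_m(\Gamma)}$ is attained by a loop of projectors commuting with $J$.
\end{corollary}

\begin{proof}
Number the $p$ nonzero phases as in Section \ref{algo} and put $j^*=p+1-j$. Since $J$ exchanges the eigenspaces of conjugate eigenvalues, $\theta_{j^*}=2\pi-\theta_j$. The reflection induces an involution $r\mapsto r^*$ of the residues modulo $m$.

We choose the bases so that $J$ maps $f_r$ to $\pm f_{r^*}$ and the $j$-th eigenvector to $\pm$ the $j^*$-th, with one sign throughout each residue class. If $J^2=\one$, all signs can be taken positive, using real vectors for fixed indices and conjugate pairs for the others. If $J^2=-\one$, then $p$ and $m$ are even, so no index or residue is fixed. We then use Kramers pairs $(v,Jv)$, with the positive sign on one residue from each pair $\{r,r^*\}$.

If the class $r$ has $k_r$ elements, passing to $r^*$ changes the data (\ref{data}) by $\lambda\mapsto2\pi k_r-\lambda$ and $b\mapsto2\pi k_r-b$, and preserves the corresponding couplings $w$. Hence $JHJ^{-1}=D-H$, where $D$ equals $2\pi k_r$ on the $r$-th block and zero elsewhere. As $D$ commutes with $H$ and $P_0$, the projector $e^{-itH}P_0e^{itH}$ commutes with $J$.
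\end{proof}

For a check, take the real case with $n=2$, $m=1$ and a rotation by an angle $A\in(0,\pi]$. The phases are $A$ and $2\pi-A$, so $\ell^2\ge A(4\pi-A)$. This is the isoperimetric inequality on the unit sphere.

\subsection{Squeezed Coherent States}

In this model \cite{pc,luc} the code is spanned by the states $\ket{00},\ket{01},\ket{10},\ket{11}$ of two oscillators. It is moved by
\begin{equation}
{\cal U}=N(\xi)M(\zeta)\,,\qquad N(\xi)=e^{\xi J_+-\bar\xi J_-}\,,\qquad M(\zeta)=e^{\zeta K_+-\bar\zeta K_-}\,,
\end{equation}
where $J_+=J_-^\dag=a_1^\dag a_2$ and $K_+=K_-^\dag=a_1^\dag a_2^\dag$. As in \cite{luc}, the \emph{local gates} $U(2)\otimes U(2)$ are taken as available from single-mode loops. We write $I_{jj}=\frac12\sigma_j\otimes\sigma_j$ for $j=x,y,z$.

An \emph{interaction loop} is a piecewise smooth closed curve $(\zeta(t),\xi(t))$ based at the origin. It may revisit the origin, but no local gate is applied along it. Its length is that of the projectors ${\cal U}P_0\,{\cal U}^\dag$, as in (\ref{length}). Let $\delta(g)$ be the operator norm distance from $g\in U(4)$ to the local gates.

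\begin{theorem}\label{squeeze}
Let $0<\epsilon\le1$.
\begin{enumerate}
\item[(i)] For all real $c_1,c_2$ there is an explicit interaction loop with $|\zeta|\le\epsilon$ whose holonomy is exactly $\exp(-ic_1I_{xx}-ic_2I_{yy})$. Its length is at most an absolute constant times $\epsilon^{-2}$.
\item[(ii)] Every $g\in U(4)$ is a product of two such holonomies and three local gates. For almost every $g$, local gates and one interaction loop do not suffice, whatever the squeezing.
\item[(iii)] In any realization of $g$ by local gates and interaction loops with $|\zeta|\le\epsilon$, the loops have total length at least $\delta(g)/\sinh^2\epsilon$.
\end{enumerate}
\end{theorem}

\subsubsection{A Change of Gauge}

We write matrices as direct sums over the even basis $\ket{00},\ket{11}$ and the odd basis $\ket{01},\ket{10}$. Put $\zeta=re^{i\varphi}$, allowing $r<0$, and let $\beta$ be the coefficient of $J_+$ in the one-form $N^\dag dN$. Define
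\[
C=\cosh2r\,,\quad S=\sinh2r\,,\quad\omega=\sqrt{\cosh4r}\,,\quad\chi(r)=2r-\arctan(\tanh2r)\,,
\]
\[
R=e^{-i\varphi\sigma_z/2}\,,\qquad\Sigma_r=\sigma_z\cos\chi+\sigma_x\sin\chi\,.
\]
Appendix A shows that the holonomy is the final value of the solution of $dh=-\tilde Ah$, $h(0)=\one$, where
\begin{equation}\label{conn}
\tilde A=i(C-1)\,d\varphi\,\one+\Big[\tfrac i2\big(\sigma_z-\omega R\Sigma_rR^\dag\big)d\varphi\Big]\oplus\Big[(C-1)\,N(\beta J_+-\bar\beta J_-)N^\dag\Big].
\end{equation}
The operators in the last bracket are restricted to the odd block. The element of length is
\begin{equation}\label{metric}
d\ell^2=8\,dr^2+2S^2d\varphi^2+(4C^2+8S^2)|\beta|^2\,.
\end{equation}
Note that motion in $r$ alone leaves $h$ unchanged.

\subsubsection{Exact Loops}

We have $c_1I_{xx}+c_2I_{yy}=c_-\sigma_x\oplus c_+\sigma_x$ with $c_\pm=(c_1\pm c_2)/2$, and by periodicity we may assume $|c_\pm|\le\pi$. It suffices to rotate each block separately.

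For the odd block we use the rectangle of Pachos and Chountasis \cite{pc}. Set $\varphi=0$ and $\xi=is$, so that $\tilde A=0\oplus i(C-1)\sigma_x\,ds$. The path
\[
(r,s):\quad(0,0)\to(\epsilon,0)\to(\epsilon,s_0)\to(0,s_0)\to(0,0)\,,\qquad s_0=\frac{c_+}{2\sinh^2\epsilon}\,,
\]
has holonomy $\one\oplus e^{-ic_+\sigma_x}$ and length $O(\epsilon^{-2})$.

For the even block, set $\xi=0$, fix $0<\rho\le\epsilon$, and let $\varphi_1=\varphi_0+\pi/\omega(\rho)$. Follow the path
\begin{equation}\label{bow}
(r,\varphi):\quad(0,\varphi_0)\to(\rho,\varphi_0)\to(\rho,\varphi_1)\to(-\rho,\varphi_1)\to(-\rho,\varphi_0)\to(0,\varphi_0)\,,
\end{equation}
which traces a bow tie in the $\zeta$-plane. The scalar term of (\ref{conn}) cancels between the two arcs, so we omit it. The odd block is then constant. Writing the even block of $h$ as $Ry$, we find $dy=\frac i2\omega\Sigma_r\,y\,d\varphi$. The two arcs therefore multiply $y$ by $i\Sigma_\rho$ and by $-i\Sigma_{-\rho}$. Since $\Sigma_{-\rho}\Sigma_\rho=e^{2i\chi(\rho)\sigma_y}$, the holonomy for $\varphi_0=\pm\pi/2$ is
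\begin{equation}
R(\varphi_0)\,e^{2i\chi(\rho)\sigma_y}R(\varphi_0)^\dag\oplus\one=e^{\mp2i\chi(\rho)\sigma_x}\oplus\one\,.
\end{equation}

Now $\chi'=2-2/\cosh4r$, so $\chi$ is increasing and $\chi(r)=\frac{16}3r^3+O(r^5)$. If $c_-\ne0$, traverse (\ref{bow}) $k=\lceil|c_-|/(2\chi(\epsilon))\rceil$ times, with $\rho$ determined by $2k\chi(\rho)=|c_-|$ and with $\varphi_0$ of the same sign as $c_-$. The holonomy is $e^{-ic_-\sigma_x}\oplus\one$. Each traversal has length $O(\epsilon)$ by (\ref{metric}), and $k=O(\epsilon^{-3})$. Joining this path to the rectangle proves (i).

\subsubsection{The Number of Loops}

By the Cartan decomposition \cite{kbg,kc}, any $g\in U(4)$ equals $G_1\exp(-ic_1I_{xx}-ic_2I_{yy}-ic_3I_{zz})G_2$ with $G_1,G_2$ local. If $G_0$ is the Hadamard gate on both qubits, then
\begin{equation}
g=G_1\,e^{-ic_1I_{xx}-ic_2I_{yy}}\,G_0\,e^{-ic_3I_{xx}}\,(G_0G_2)\,,
\end{equation}
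and (i) supplies both nonlocal factors.

Conversely, the two brackets in (\ref{conn}) are traceless. Every interaction holonomy is thus a phase times an element of $SU(2)\oplus SU(2)$, in agreement with the holonomy algebra found in \cite{luc}. Write each block in Euler angles about the axes $z,x,z$. The $z$ rotations are local, because $\sigma_z\oplus0$ and $0\oplus\sigma_z$ equal $\frac12(\sigma_z\otimes\one\pm\one\otimes\sigma_z)$. So one loop gives only gates of the form $G_1e^{-ic_1I_{xx}-ic_2I_{yy}}G_2$. Modulo phase these depend smoothly on $6+2+6=14$ parameters, so they have measure zero in a group of dimension 15. This proves (ii).

\subsubsection{The Cost of Weak Squeezing}

The scalar term and the multiples of $\sigma_z\oplus0$ in (\ref{conn}) generate local gates. Call their sum $A_{\rm loc}$. Taking $r=|\zeta|$, we have
\begin{equation}\label{rest}
\|\tilde A-A_{\rm loc}\|_{\rm op}=\max\Big\{\tfrac12\omega|\sin\chi|\,|d\varphi|\,,\ (C-1)|\beta|\Big\}.
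\end{equation}
By (\ref{metric}), $2|\beta|\le d\ell$, so the second entry is at most $\sinh^2r\,d\ell$. For the first, $\omega\sin\chi=f(2r)$ with $f(u)=\cosh u\sin u-\sinh u\cos u$. Since $f'(t)=2\sinh t\sin t$ and $(\sinh t)/t$ is increasing, $|f(u)|\le\frac23u^2\sinh u$ for $u\ge0$. Using $\sqrt2\,S|d\varphi|\le d\ell$, the first entry is at most $\frac{2\sqrt2}3r^2d\ell\le\sinh^2r\,d\ell$.

By Duhamel's formula, the holonomy of a loop of length $\ell$ with $|\zeta|\le\epsilon$ lies within $\ell\sinh^2\epsilon$ of the local gate generated by $A_{\rm loc}$. In a product of unitaries these distances at most add. This proves (iii) and completes the proof of Theorem \ref{squeeze}. \qed

\section{Conclusion}

We have determined the shortest loop for every holonomic gate when the code can be moved freely in a Hilbert space of any finite dimension. The formula (\ref{F}) states exactly how much length each additional auxiliary level saves, and the optimal controls require only a diagonalization of the gate. For squeezed coherent states the synthesis is exact and uses the least number of interaction loops for a generic gate. There the minimal length has been determined only up to a factor that depends on the gate and not on $\epsilon$. We leave open the value of this factor, as well as the version of Theorem \ref{main} in which the holonomy of the auxiliary space is also prescribed and $m\ge2$.

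\appendix
\section{Two-Mode Connection and Metric}

Let $K_3=\frac12(a_1^\dag a_1+a_2^\dag a_2+1)$ and $J_3=\frac12(a_1^\dag a_1-a_2^\dag a_2)$, and write $N^\dag dN=\beta J_+-\bar\beta J_-+i\gamma J_3$. We use $M(\zeta)=e^{i\varphi K_3}M(r)e^{-i\varphi K_3}$ and
\[
M^\dag a_1M=a_1\cosh r+e^{i\varphi}a_2^\dag\sinh r\,,
\]
together with the same relation with the modes exchanged. These give
\begin{align*}
{\cal U}^\dag d\,{\cal U}={}&i(C-1)K_3\,d\varphi+i\gamma J_3\\
&+\Big[e^{i\varphi}\big(dr+\tfrac i2S\,d\varphi\big)K_++C\beta J_++\tfrac12S\beta\big(e^{i\varphi}a_1^{\dag2}+e^{-i\varphi}a_2^2\big)-\text{h.c.}\Big].
\end{align*}

The metric is $d\ell^2=\|(\one-P_0)\,{\cal U}^\dag d\,{\cal U}\,P_0\|^2$. The operators that lead out of the code are $K_+$, $J_+$, $J_-$, $a_1^{\dag2}$ and $a_2^{\dag2}$. They shift the photon numbers in different ways, so there are no cross terms. For these five operators $X$, the values of $\|(\one-P_0)XP_0\|^2$ are $8,2,2,16,16$. This gives (\ref{metric}).

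The connection $A$ is the compression of ${\cal U}^\dag d\,{\cal U}$ to the code, and parallel transport is given by $dg=-Ag$. Its even and odd blocks are
\begin{align*}
A_e&=R\Big[-i\sigma_y\,dr+i\Big((C-1)(\one-\tfrac12\sigma_z)+\tfrac12S\sigma_x\Big)d\varphi\Big]R^\dag\,,\\
A_o&=i(C-1)\,d\varphi\,\one+C(\beta J_+-\bar\beta J_-)+i\gamma J_3\,.
\end{align*}
Let $Q=Q_e\oplus Q_o$, where $Q_o$ is the restriction of $N$ to the odd block and
\[
Q_e=\exp\big(\zeta\kb{11}{00}-\bar\zeta\kb{00}{11}\big)=Re^{-ir\sigma_y}R^\dag\,.
\]
Since $Q=\one$ at the origin, $h=Qg$ has the same final value as $g$. It satisfies $dh=-\tilde Ah$ with $\tilde A=Q(A-Q^\dag dQ)Q^\dag$. The odd block of (\ref{conn}) is now immediate. The even block follows from
\begin{gather*}
Q_e^\dag dQ_e=R\Big[-i\sigma_y\,dr+\tfrac i2\big(\sigma_z-e^{ir\sigma_y}\sigma_ze^{-ir\sigma_y}\big)d\varphi\Big]R^\dag\,,\\
e^{-ir\sigma_y}(C\sigma_z-S\sigma_x)e^{ir\sigma_y}=\omega\Sigma_r\,.
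\end{gather*}

\end{document}
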